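\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\;|\;}
\newcommand{\ssm}{\smallsetminus}

\title{Isospectral surfaces of infinite type by copying lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every surface of infinite genus carries an infinite-dimensional family of hyperbolic structures, each length isospectral to continuum many quasiconformally distinct ones. This contains two theorems of Fanoni and removes their hypotheses on the ends. A recursive choice of Fenchel--Nielsen lengths replaces Sunada's method and transplantation. With a small change, the proof covers all surfaces of infinite type.
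\end{abstract}
\maketitle

\section{Introduction}
The lengths of the primitive closed geodesics of a hyperbolic surface form a multiset, its \emph{length spectrum}. Two surfaces are \emph{isospectral} when these multisets agree.

Closed isospectral surfaces need not be isometric. The first examples are due to Vign\'eras \cite{vigneras}, and most later ones come from the group-theoretic method of Sunada \cite{sunada}. Such examples are nevertheless scarce: Wolpert \cite{wolpert} proved that a generic closed surface belongs to none of them, McKean \cite{mckean} proved that isospectral families are finite, and Buser \cite[Chapter 13]{buser} and Parlier \cite{parlier} bounded their size in terms of the genus.

In infinite type the length spectrum may fail to be discrete (see Basmajian and Kim \cite{bk}), and Fanoni \cite{fanoni} showed that the finiteness results fail as well. She proved two theorems. The first says that, for any $n$, an infinite-type surface with no planar ends has an infinite-dimensional family of hyperbolic structures, each lying in an isospectral family of at least $n$ non-isometric surfaces. The second says that, on an infinite-genus surface whose space of ends is self-similar, the isospectral families can be taken uncountable and pairwise not quasiconformal. Her proofs combine the surfaces with large isometry groups of Aougab, Patel and Vlamis \cite{apv} with Sunada's theorem and, for the second result, with Buser's transplantation of geodesics \cite{buser_isospectral}. Fanoni and Fisac \cite{ff} later used Sunada's theorem to obtain arbitrarily large finite families with discrete spectrum.

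Our aim is to derive both theorems of \cite{fanoni} from one elementary construction.

\begin{thmintro}\label{thm:infinitegenus}
Every surface $S$ of infinite genus carries an infinite-dimensional family of hyperbolic structures, each of which is isospectral to $2^{\aleph_0}$ hyperbolic structures on $S$ that are pairwise not quasiconformal.
\end{thmintro}

The members of the family are pairwise non-isometric. They are parametrized by a product of infinitely many open intervals, and the length of every closed curve is continuous in the parameters. An infinite-type surface with no planar ends has infinite genus, and isometric surfaces are quasiconformal, so Theorem \ref{thm:infinitegenus} implies both of Fanoni's theorems. Even the assumption on the genus can be dropped:

\begin{thmintro}\label{thm:alltypes}
The conclusion of Theorem \ref{thm:infinitegenus} holds for every surface of infinite type.
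\end{thmintro}

Our isospectral surfaces also share their \emph{simple} length spectrum, in which only simple closed geodesics are counted. Baik, Choi and Kim \cite{bck} showed that this spectrum determines a generic surface, and whether it determines every surface is recorded as open in \cite{fanoni}. In infinite type the answer is therefore negative. On the other hand, our spectra are not discrete, and neither are those of \cite{fanoni}. We do not address the question, asked in \cite{ff}, of whether an isospectral family with discrete spectrum can be infinite.

\subsection{Tools for the proofs}
If all multiplicities are countably infinite, isospectrality just means that the same lengths occur. We consider one surface for each subset $A\subset\N$. A given closed curve depends on only finitely many of the choices ``$n\in A$ or $n\notin A$'', so this uncountable family displays only countably many lengths. We copy each of them into infinitely many handles of every surface in the family. The copying creates new lengths, which are copied in turn further out. This is the closing-off device familiar from the L\"owenheim--Skolem theorem.

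Apart from Fenchel--Nielsen coordinates, we use only the collar lemma and Wolpert's inequality. Two ideas are taken from \cite{fanoni}: applying Wolpert's inequality to curves whose lengths decay like $e^{-n^2}$, and obtaining infinitely many parameters by moving the lengths of short curves in disjoint intervals.

\section{Preliminaries}\label{sec:preliminaries}
We write $\N=\{1,2,\dots\}$. All surfaces are connected, orientable and second countable, and $S$ has no boundary.

\subsection{Topology}
A closed curve is \emph{essential} if it cannot be homotoped to a point or into a once-punctured disk. Since $\pi_1(S)$ is countable, there are only countably many free homotopy classes of closed curves.

A \emph{pants decomposition} of $S$ is a locally finite collection $\PP$ of disjoint simple closed curves cutting $S$ into pairs of pants, that is, spheres with three holes, each hole being a boundary curve or a puncture. Every surface of infinite type has one \cite{ar}.

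\subsection{Hyperbolic geometry}
As in \cite{fanoni}, a \emph{hyperbolic structure} on $S$ is a metric of curvature $-1$ that is complete and \emph{of the first kind}, meaning that the surface equals its convex core.

Fix a pants decomposition $\PP$ and a marking with which to measure twists. Throughout, all twist parameters are zero and all punctures are cusps. A choice of a positive length for each curve of $\PP$ then defines a metric $X$ of curvature $-1$ on $S$, possibly incomplete, in which these curves are geodesics. A connected union $Y$ of finitely many of the pairs of pants is a complete finite-area surface with geodesic boundary. Every essential closed curve $\gamma\subset Y$ thus has a geodesic representative in $Y$, whose length we call $\ell_X(\gamma)$. Fenchel--Nielsen coordinates on $Y$ (see \cite[Chapters 3 and 6]{buser}) give the following property:
\begin{equation}\label{eq:local}
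\text{$\ell_X(\gamma)$ depends only on the lengths of the curves of $\PP$ in $Y$, and does so continuously.}
\end{equation}

We need the collar lemma in the following weak form (see also \cite[Chapter 4]{buser}).

\begin{thm}[Collar lemma, Keen \cite{keen}]
On a complete finite-area hyperbolic surface with compact geodesic boundary, two distinct simple closed geodesics of length at most $1$, boundary curves included, are at distance at least $1$. In particular they are disjoint.
\end{thm}

Two hyperbolic surfaces are \emph{quasiconformal} if, for some $K\geq1$, there is a $K$-quasiconformal homeomorphism between them.

\begin{thm}[Wolpert \cite{wolpert}]\label{thm:wolpert}
If $\theta:X\to X'$ is a $K$-quasiconformal homeomorphism of hyperbolic surfaces and $\gamma$ is a simple closed geodesic of $X$, then $\theta(\gamma)$ is isotopic to a simple closed geodesic of length between $\ell_X(\gamma)/K$ and $K\ell_X(\gamma)$.
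\end{thm}

This holds in any topological type: $\theta$ lifts to the annular covers associated with $\gamma$ and $\theta(\gamma)$, and the modulus of such a cover is $\pi$ divided by the length of its closed geodesic.

\section{Surfaces with handles of given lengths}\label{sec:construction}
Let $S$ have infinite genus, and start with any pants decomposition. The complement of finitely many pairs of pants still has infinite genus. So we can find, one after the other, infinitely many disjoint subsurfaces of positive genus, each a finite union of pairs of pants. After changing the decomposition inside each of them, we obtain a pants decomposition $\PP$ containing curves $\sigma_n$ and $\alpha_n$, for $n\in\N$, such that the $\sigma_n$ bound disjoint one-holed tori $H_n$ and $\alpha_n$ lies in the interior of $H_n$.

Let $\PP'=\PP\ssm\{\alpha_n\st n\in\N\}$. A \emph{finite part} of $S$ is a connected union of the closures of finitely many components of $S\ssm\PP'$. Its boundary curves belong to $\PP'$, and every compact set lies in a finite part.

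For sequences $s\in(0,1)^\N$ and $x\in(0,\infty)^\N$, let $X(s,x)$ be the metric on $S$ in which
\begin{itemize}
\item $\sigma_n$ has length $s_n$,
\item $\alpha_n$ has length $x_n$,
\item all other curves of $\PP$ have length $1$.
\end{itemize}
The next two lemmas say that the choice of $x$ does no harm: it cannot spoil completeness, and it cannot hide $s$.

\begin{lemma}\label{lem:complete}
The metric $X(s,x)$ is complete and of the first kind.
\end{lemma}

\begin{proof}
Exhaust $S$ by finite parts $Y_k$, each contained in the interior of the next. Their boundary curves have length at most $1$, so by the collar lemma every path from $\partial Y_k$ to $\partial Y_{k+1}$ has length at least $1$. A path of finite length therefore stays in some $Y_k$, which is complete. Hence the metric is complete. Each geodesic pair of pants is its own convex core, so it lies in the convex core of $X(s,x)$, and these pairs of pants cover the surface.
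\end{proof}

For a hyperbolic surface $X$, let $\Sigma(X)$ be the set of numbers less than $1$ that are lengths of \emph{separating} simple closed geodesics. It is an isometry invariant.

\begin{lemma}\label{lem:invariant}
\begin{enumerate}[(i)]
\item $\Sigma(X(s,x))=\{s_n\st n\in\N\}$.
\item If there is a $K$-quasiconformal homeomorphism $X\to X'$, and $r\in\Sigma(X)$ satisfies $Kr<1$, then $\Sigma(X')$ meets $[r/K,Kr]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\sigma_n$ is separating. Conversely, let $\delta$ be a separating simple closed geodesic of length less than $1$. By the collar lemma, applied in a finite part containing $\delta$, either $\delta\in\PP'$ or $\delta$ is disjoint from all curves of $\PP'$. In the second case $\delta$ lies in the interior of a pair of pants or of some $H_n$. But the former contains no simple closed geodesic, and the latter contains only nonseparating ones. So $\delta\in\PP'$, and as it is shorter than $1$ it is one of the $\sigma_n$. This proves (i).

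Part (ii) follows from Theorem \ref{thm:wolpert}, since homeomorphisms and isotopies take separating curves to separating curves.
\end{proof}

\section{Proof of Theorem \ref{thm:infinitegenus}}\label{sec:proof}
Fix pairwise disjoint nonempty open intervals $I_n\subset(1/2,1)$ and let $T=\prod_{n\in\N}I_n$. For $t\in T$ and $A\subset\N$, define the sequence $s(t,A)$ by
$$s_n(t,A)=\begin{cases}e^{-n^2}&\text{if }n\in A,\\ t_n&\text{if }n\notin A.\end{cases}$$
We will choose a sequence $x(t)$, the same for all $A$, and set
$$X_{t,A}:=X\big(s(t,A),x(t)\big).$$

\subsection{A family of isospectral surfaces}
For each free homotopy class $\gamma$ of essential closed curves, fix a finite part $Y_\gamma$ containing a representative. There are countably many pairs $(\gamma,F)$ with $\gamma$ such a class and $F\subset\N$ finite, so we can assign to them pairwise disjoint infinite sets $N(\gamma,F)\subset\N$. After deleting finitely many elements from each set, we may assume that
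\begin{equation}\label{eq:later}
m<n\quad\text{whenever $\alpha_m\subset Y_\gamma$ and $n\in N(\gamma,F)$.}
\end{equation}
Now define
\begin{equation}\label{eq:copy}
x_n(t):=\begin{cases}\ell_{X_{t,F}}(\gamma)&\text{if }n\in N(\gamma,F),\\ 1&\text{if $n$ lies in none of these sets.}\end{cases}
\end{equation}
This is a valid recursion: by \eqref{eq:local} and \eqref{eq:later}, the right-hand side depends only on $t$ and on $x_1(t),\dots,x_{n-1}(t)$. By induction, each $x_n$ is a continuous function of $t$. By Lemma \ref{lem:complete}, each $X_{t,A}$ is a hyperbolic structure on $S$.

\begin{lemma}\label{lem:copy}
Let $t\in T$ and $A,B\subset\N$. The length of any closed geodesic of $X_{t,A}$ is the length of infinitely many simple closed geodesics of $X_{t,B}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the class of the geodesic, and let $F$ be the finite set of those $k\in A$ for which $\sigma_k$ meets $Y_\gamma$. The curves of $\PP$ in $Y_\gamma$ have the same lengths in $X_{t,A}$ as in $X_{t,F}$. So by \eqref{eq:local} and \eqref{eq:copy}, for each of the infinitely many $n\in N(\gamma,F)$,
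\[\ell_{X_{t,A}}(\gamma)=\ell_{X_{t,F}}(\gamma)=x_n(t)=\ell_{X_{t,B}}(\alpha_n).\qedhere\]
\end{proof}

Simple closed geodesics are primitive, and a hyperbolic surface has only countably many closed geodesics. So for fixed $t$, Lemma \ref{lem:copy} shows that the same numbers occur in the length spectra of all the $X_{t,A}$, each with countably infinite multiplicity. These surfaces are therefore isospectral. The same reasoning applies to their simple length spectra.

\subsection{Quasiconformal classes}
Suppose that there is a $K$-quasiconformal homeomorphism $X_{t,A}\to X_{t,B}$. Let $n\in A$ be so large that $Ke^{-n^2}<1/2$ and $2n-1>\log K$. By Lemma \ref{lem:invariant}, some term of $s(t,B)$ is within a factor $K$ of $e^{-n^2}$. This term is less than $1/2$, so it equals $e^{-m^2}$ for some $m\in B$, and
$$|m^2-n^2|\leq\log K<2n-1.$$
This forces $m=n$, so $n\in B$. Thus $A\ssm B$ is finite, and by symmetry so is $B\ssm A$.

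Only countably many sets differ from a given $A$ in finitely many elements. Hence, for every $t$, the $2^{\aleph_0}$ isospectral surfaces $X_{t,A}$ fall into $2^{\aleph_0}$ quasiconformal classes.

\subsection{An infinite-dimensional space}
Consider the surfaces $X_{t,\emptyset}$, for $t\in T$. Their Fenchel--Nielsen coordinates are continuous in $t$, and by \eqref{eq:local} so is the length of every closed curve. By Lemma \ref{lem:invariant}, $t_n$ is the only element of $\Sigma(X_{t,\emptyset})$ in $I_n$, so different parameters give non-isometric surfaces. Each $X_{t,\emptyset}$ is isospectral to all the $X_{t,A}$, and Theorem \ref{thm:infinitegenus} is proved.\qed

\section{Proof of Theorem \ref{thm:alltypes}}\label{sec:alltypes}
Handles were needed only for Lemma \ref{lem:invariant}. For a general surface $S$ of infinite type we replace them by four-holed spheres.

Take any pants decomposition $\PP$. The adjacency graph of its pairs of pants is infinite, connected and locally finite, so it contains a geodesic ray $P_1,P_2,\dots$. For $i\neq j$, the pairs of pants $P_i$ and $P_j$ share a curve exactly when $|i-j|=1$. Let $\alpha_n$ be a curve shared by $P_{5n}$ and $P_{5n+1}$, and let $\sigma_n$ be the union of the curves bounding $P_{5n+3}$. Define $\PP'$, the finite parts and $X(s,x)$ as in Section \ref{sec:construction}, giving length $s_n$ to every component of $\sigma_n$. The component $W_n$ of $S\ssm\PP'$ containing $\alpha_n$ is an open four-holed sphere, and the curves bounding it have length $1$. The other components are open pairs of pants.

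Call an open pair of pants $Q$ in a hyperbolic surface $X$ \emph{admissible} if it is a component of the complement of finitely many disjoint simple closed geodesics, and at least two distinct geodesics bound it. Let $b(Q)$ be the largest length of a geodesic bounding $Q$, and redefine
$$\Sigma(X):=\{b(Q)\st Q\subset X\text{ admissible},\ b(Q)<1\}.$$

We check that Lemma \ref{lem:invariant} still holds. The image of an admissible pair of pants under a quasiconformal homeomorphism is isotopic to an admissible one, so (ii) follows from Theorem \ref{thm:wolpert}.

For (i), note that the interior of $P_{5n+3}$ is admissible and gives the value $s_n$. Conversely, let $Q$ be admissible with $b(Q)<1$. By the collar lemma, each geodesic bounding $Q$ is a component of some $\sigma_n$ or lies in some $W_n$. Suppose that one lies in $W_n$. The curves bounding $W_n$ have length $1$, so they miss $\partial Q$ by the collar lemma. They also miss $Q$, which contains no simple closed geodesic. Hence $\overline{Q}\subset W_n$. This is impossible, because an open four-holed sphere does not contain two disjoint simple closed geodesics. So all geodesics bounding $Q$ are components of the $\sigma_n$, and $b(Q)$ is a term of $s$.

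The proof of Lemma \ref{lem:complete} and all of Section \ref{sec:proof} now apply without change.\qed

\end{document}
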